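\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\fF}{\mathsf{F}}
\newcommand{\fJ}{\mathsf{J}}
\newcommand{\fR}{\mathsf{R}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\Id}{\mathsf{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
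\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\id}{id}
\newcommand{\defi}[1]{{\textbf{\emph{#1}}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Admissible subcategories of some Fano double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every two-term semiorthogonal decomposition of a quartic double solid, a special Gushel--Mukai threefold, or a double space of index one and dimension at least three has a component generated by exceptional vector bundles from the base. In particular, these varieties carry no phantoms.
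\end{abstract}

\maketitle

\section{Introduction}
The Kuznetsov component of a Fano variety is defined by choosing an exceptional collection. It is natural to ask whether this component can be decomposed further and, more fundamentally, whether the derived category has semiorthogonal decompositions of a completely different kind.

The first question was raised for Gushel--Mukai varieties in \cite[Remark 2.18]{KP18}. Liu \cite{Liu26} answered it for quartic double solids and special Gushel--Mukai threefolds. The second question includes the existence of \emph{phantoms}, the non-zero admissible subcategories with vanishing Grothendieck group and Hochschild homology. There are none on del Pezzo surfaces \cite{Pir23}, but they exist on other rational surfaces \cite{Kra24} and on Fano varieties of every dimension at least four. The case of Fano threefolds is \cite[Problem 21]{E26}.

This paper answers the second question for the following varieties.

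\begin{definition}
Let $\pi\colon Y\rightarrow W$ be the double cover branched over a smooth divisor $R\in|L^{2}|$. It has \defi{type I} if $(W,L)$ is $(\bp^3,\sO(2))$ or the quintic del Pezzo threefold with $\sO(1)$. It has \defi{type II} if $(W,L)=(\bp^n,\sO(n))$ with $n\geq3$.
\end{definition}

The covers of type I are the quartic double solids and the special Gushel--Mukai threefolds. Those of type II are the double spaces of index one, beginning with the sextic double solids. No generality assumption is made below.

\begin{theorem}\label{1_I}
Let $Y$ have type I and let $\Db(Y)=\langle\cA,\cB\rangle$ be a semiorthogonal decomposition. Then $\cA$ or $\cB$ is generated by an exceptional collection of at most two vector bundles pulled back from $W$.
\end{theorem}

\begin{theorem}\label{1_II}
Let $Y$ have type II. Then the non-trivial admissible subcategories of $\Db(Y)$ are exactly $\langle\sO_Y(k)\rangle$ and $\langle\sO_Y(k)\rangle^{\perp}$ for $k\in\mathbb{Z}$.
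\end{theorem}

\begin{corollary}\label{1_cor}
Let $Y$ have type I or II.
\begin{enumerate}
\item Every non-zero admissible subcategory of $\Db(Y)$ has non-zero numerical Grothendieck group. In particular, there are no phantoms.
\item Every exceptional object is a shifted vector bundle pulled back from $W$.
\item The orthogonal of any exceptional pair in type I, and of any exceptional object in type II, is indecomposable.
\end{enumerate}
\end{corollary}

\begin{remark}
The main theorem of \cite{Liu26} is assertion (3) for the standard pair in type I. Pirozhkov \cite{Pir23} classified the admissible subcategories of $\bp^2$. Nordskova and Van den Bergh \cite{NVdB24} classified the \emph{full} exceptional collections on the threefolds which have one consisting of four vector bundles. Like these works, we restrict to anticanonical divisors. We also use the orientation argument of \cite{Liu26}, and Section \ref{SS_descent} is inspired by the use of canonical sections in \cite{KO18}.
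\end{remark}

The main step is to show that the covering involution $\iota$ preserves every admissible subcategory. We deform the subcategory over the family of all double covers, where $\iota$ appears as a monodromy. Deforming $Y$ while keeping an anticanonical divisor fixed then shows that there is no monodromy at all. The decomposition therefore passes to $[Y/\iota]$. One of its components does not see the top forms on $R$, and this forces it to descend to $W$.

\subsection*{Organization}
Section 2 collects known results. Section 3 contains the geometric lemmas. Section 4 proves invariance under $\iota$ and a criterion for descent. Section 5 deduces the results above.

\subsection*{Conventions}
The base field is $\bc$. Categories are dg enhanced and idempotent complete. Functors are derived, and morphisms of functors are taken in the dg sense. We write $\Num(-)$ for the numerical Grothendieck group. Throughout, $Y$ has type I or II and dimension $n$. We put $M=\omega_W^{-1}\otimes L^{-1}$, so that $\omega_Y^{-1}=\pi^*M$. Thus $M=L$ in type I and $M=\sO(1)$ in type II.

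\section{Preliminaries}

\subsection{Kernels and Hochschild homology}
Let $X$ be a smooth projective variety of dimension $m>0$ and let $j\colon\cA\rightarrow\Db(X)$ be admissible, with right adjoint $j^!$. The kernel of $jj^!$ is denoted by $K_{\cA}$. A functor applied to a kernel always acts on the target factor. The Serre functor of $\cA$ is $\fS_{\cA}=j^!(j(-)\otimes\omega_X)[m]$, so
\begin{equation}\label{2_HH}
\Hoch_{m-i}(\cA)=\Hom(\Id,\fS_{\cA}[i-m])=\Ext^i(K_{\cA},K_{\cA}\otimes\omega_X).
\end{equation}
Hochschild homology is additive in semiorthogonal decompositions, and the projection functors induce the projectors \cite{Ku09}. The same holds on the quotient stack of $X$ by a finite group.

The support of $\cA$ is the support of a generator. A skyscraper sheaf $\sO_p$ lies in $\cA$ if and only if $p$ is outside the support of $\cA^\perp$, which is an open condition. On an affine variety, a thick subcategory of perfect complexes is determined by its support \cite{Nee92}. Consequently a non-zero admissible subcategory never has finite support.

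\subsection{Spherical functors}
Let $i\colon S\rightarrow X$ be an anticanonical divisor. The functor $\fF_{\cA}=i^*j$ has the right adjoint $\fR_{\cA}=j^!i_*$, and the Koszul complex gives a triangle
\begin{equation}\label{2_cotwist}
\fS_{\cA}[-m]\rightarrow\Id\rightarrow\fR_{\cA}\fF_{\cA}.
\end{equation}

\begin{proposition}[{\cite[Proposition 2.1]{Add16}, \cite[Section 4]{HLS16}}]\label{2_twist}
Suppose that $S$ is smooth. The triangle
$$K_{\cA}|_{S\times S}\rightarrow\sO_{\Delta_S}\xrightarrow{\ s\ }\fT_{\cA}$$
given by the counit defines an autoequivalence $\fT_{\cA}$ of $\Db(S)$. If $\Db(X)=\langle\cA,\cB\rangle$, then $\fT_{\cA}\fT_{\cB}\simeq(-)\otimes\omega_X|_S[2]$.
\end{proposition}

\subsection{The family of double covers}
Let $\bL$ be the total space of $L$, with tautological section $y$. Consider the affine space
$$\cV=\{Q=y^2+ly-f\mid l\in H^0(W,L),\ f\in H^0(W,L^2)\}.$$
Each $Q$ defines a double cover $Y_Q\subset\bL$, and $\cV^\circ\subset\cV$ denotes the locus where it is smooth.

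Let $G_0$ be $\mathrm{SL}_{n+1}$ if $W=\bp^n$ and $\mathrm{SL}_2$ if $W$ is the quintic del Pezzo threefold. It acts on $(W,L)$, and the representation $H^0(W,L)$ is irreducible. Adding the scalings and translations of $y$ gives a connected group
$$G=(G_0\times\bc^\times)\ltimes H^0(W,L)$$
acting on the family. The element $-1\in\bc^\times$ fixes $Q=y^2-f$ and acts on $Y_Q$ as $\iota$.

\begin{theorem}[\cite{BOR20}]\label{2_BOR}
The two-term semiorthogonal decompositions of the family $Y_Q$, linear over the base, are represented by an algebraic space which is \'etale over $\cV^\circ$.
\end{theorem}

A priori, this space is neither separated nor quasi-compact.

\begin{proposition}\label{2_monodromy}
Let $U\rightarrow\cV^\circ$ be \'etale with $U$ connected. Let $X_u$ be either the family of double covers or the family of branch divisors over $U$. A family of Fourier--Mukai endofunctors of $\Db(X_u)$ acts on $\Hoch_i(X_u)$, for $i>0$, by a scalar independent of $u$.

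\begin{proof}
The discriminant is irreducible and its general member has one node. So the monodromy group is generated by conjugate Picard--Lefschetz transformations. The total space of the family over $\cV$ is an iterated affine bundle over $W$. By the Lefschetz theorems and the invariant cycle theorem, the cohomology of $X_u$ is the direct sum of an invariant part of Hodge--Tate type and the span $H_{\mathrm{van}}$ of the vanishing cycles.

By \cite[Section 4.4]{Del80}, the monodromy group on $H_{\mathrm{van}}$ is either Zariski dense in the symplectic or orthogonal group, or a finite reflection group. In the finite case the Hodge structure is locally constant. The vanishing cycles are then Hodge classes, so $\Hoch_i(X_u)=0$ for $i>0$.

Otherwise $H_{\mathrm{van}}$ is non-trivial and absolutely irreducible under $\pi_1(U)$, whose image has finite index. The cohomological transform commutes with $\pi_1(U)$ and hence is a scalar on $H_{\mathrm{van}}$. It agrees with the action on Hochschild homology by \cite{MS09}.
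\end{proof}
\end{proposition}

\subsection{Del Pezzo surfaces}
These results enter only at the end of the argument.

\begin{theorem}[\cite{KuOr95,Pir23}]\label{2_dP}
The following hold on a del Pezzo surface.
\begin{enumerate}
\item A non-zero admissible subcategory has non-zero numerical Grothendieck group.
\item A vector bundle without self-extensions is a direct sum of exceptional bundles.
\item An exceptional object of non-zero rank is a shifted vector bundle.
\item Every exceptional collection extends to a full one.
\end{enumerate}
\end{theorem}

\section{Technical preparations}

\subsection{Three lemmas}
We normalize Atiyah classes by $\at(\sO(1))=c_1(\sO(1))$.

\begin{proposition}\label{3_Atiyah}
Let $H\in\Db(\bp^1)$ be non-zero. Suppose that $\at(H)=e\otimes c_1(\sO(1))$ for an endomorphism $e$, and that $e-\lambda$ is nilpotent for some $\lambda\in\bc$. Then $\lambda\in\mathbb{Z}$ and $H$ is a direct sum of shifts of $\sO(\lambda)$.

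\begin{proof}
Since $H$ is the sum of its shifted cohomology sheaves, we may assume that it is a sheaf. Its Atiyah class vanishes on affine open subsets, so $H$ is locally free. Write $H=\bigoplus\sO(k)^{m_k}$. The map $e$ is block triangular, and comparing the traces of the diagonal blocks gives $km_k=\lambda m_k$.
\end{proof}
\end{proposition}

\begin{proposition}\label{3_support}
Let $\cC\subset\Db(Y)$ be a non-zero admissible subcategory with support $Z\neq Y$, and let $S$ be a general anticanonical divisor.
\begin{enumerate}
\item If $\fT_{\cC}(\sO_p)$ has finite support for all $p\in S$, then $\fT_{\cC}\simeq(-)\otimes\sO_S(C)$ for a non-zero effective divisor $C$ supported in $Z\cap S$.
\item One has $\dim Z\geq2$.
\end{enumerate}

\begin{proof}
(1) Each $\fT_{\cC}(\sO_p)$ is simple without negative self-extensions, so it is a shifted skyscraper sheaf \cite[Lemma 4.5]{Hu06}. The map $s$ is an isomorphism outside $Z\times Z$. By \cite[Corollaries 5.23 and 6.14]{Hu06}, the kernel $\fT_{\cC}$ is a line bundle on the diagonal. Let $C$ be the divisor of its section $s$. If $C=0$, then $\fF_{\cC}\fR_{\cC}=0$ and hence $\fF_{\cC}=0$. As $S$ is ample, $Z$ would be finite, which is impossible.

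(2) Otherwise $Z\cap S$ is finite, and (1) contradicts $\dim S\geq2$.
\end{proof}
\end{proposition}

\begin{proposition}\label{3_nonsplit}
For any admissible $\cA\subset\Db(Y)$ and a general anticanonical divisor $S$, the map $s\colon\sO_{\Delta_S}\rightarrow\fT_{\cA}$ is non-zero.

\begin{proof}
Suppose that $s=0$, so that $\sO_{\Delta_S}$ is a summand of $K_{\cA}|_{S\times S}$. Let $S_\epsilon$ be a first order deformation of $S$ inside $Y$. The object $K_{\cA}|_{S\times S}$ extends to $S\times S_\epsilon$. Obstruction classes are functorial \cite{HT10}, so $\sO_{\Delta_S}$ extends too, and $S_\epsilon$ is a trivial deformation. It therefore suffices to show that the Kodaira--Spencer map of $|\omega_Y^{-1}|$ is not identically zero.

The dual variety of $Y$ in type I, and of $R$ in type II, is a hypersurface. So there is a Lefschetz pencil $S_t$ with a nodal member $S_0$. Let $\Omega_t$ be the residue form and $\delta_t$ the vanishing cycle. Then $\int_{\delta_t}\Omega_t\sim ct^{(n-2)/2}$ with $c\neq0$, while $\int_{S_t}|\Omega_t|^2$ is bounded away from zero. In a locally trivial family, the ratio $|\int_{\delta_t}\Omega_t|^2/\int_{S_t}|\Omega_t|^2$ would be constant.
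\end{proof}
\end{proposition}

\subsection{Slices}
The anticanonical systems of all the $Y_Q$ are identified with
$$\PP=\bp\big(H^0(W,M)\oplus yH^0(W,M\otimes L^{-1})\big).$$
The second summand is $\bc y$ in type I and zero in type II. Put $E=H^0(W,L^2\otimes M^{-1})$.

\begin{definition}
The \defi{slice} through $(Q,a)\in\cV\times\PP$ is $(Q+aE)\times\{a\}$. The slices are the fibres of a smooth morphism $\cV\times\PP\rightarrow\cM$ onto an affine bundle $\cM$ over $\PP$. For an algebraic space $\cU$ \'etale over $\cV$, a \defi{leaf} is a connected component of a fibre of $\cU\times\PP\rightarrow\cM$.
\end{definition}

The divisor $S=\{Q=a=0\}\subset\bL$ is constant along a slice. For a smooth morphism, lying in the same connected component of a fibre is an open condition on the fibre square \cite[15.6.5]{EGA}. In particular, so is lying on the same leaf.

We first describe the subvarieties of $\cV$ which are tangent to many slices.

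\begin{proposition}\label{3_characteristic}
Let $D\subsetneq\cV$ be an irreducible closed $G$-invariant subvariety. For general $Q\in D$, suppose that the linear space
$$\Lambda_Q=\{a\in\PP\mid aE\subset T_QD\}$$
has codimension at most one. Then $\Lambda_Q$ is a hyperplane, and there is a prime divisor $\Sigma\subset\cV\times\PP$ such that
\begin{itemize}
\item[(a)] $\Sigma$ lies in the closure of the union of the slices through the points $(Q,a)$ with $Q\in D$ general and $a\in\Lambda_Q$;
\item[(b)] the fibre of $\Sigma$ over a general point of $\cV$ is non-empty and irreducible;
\item[(c)] the fibre $\Sigma_Q$ over a general point $Q\in D$ is not contained in $\Lambda_Q$.
\end{itemize}

\begin{proof}
By invariance, $D$ consists of the translates of the equations $y^2-f$ with $f$ in a cone $D_0\subset H^0(L^2)$. We may take $Q=y^2-f$. Let $\nu\neq0$ be a conormal vector of $D_0$ at $f$. The multiplication $H^0(M)\otimes E\rightarrow H^0(L^2)$ is surjective. So the bilinear form $\nu(ag)$ is non-zero, it has rank one, and $\Lambda_Q$ is a hyperplane.

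It follows that $\nu$ is a multiple of the evaluation at a point $w\in W$. In type I this holds because $W\subset\bp(H^0(L)^\vee)$ is cut out by quadrics. In type II it holds because the ideal of a point is generated by linear forms. Thus $\Lambda_Q$ consists of the divisors through $z=(w,0)\in\bL$, and it determines $\nu$ up to a scalar. Hence $D_0$ is a hypersurface. By biduality, it is the cone over the dual variety, with respect to $L^2$, of an irreducible $G_0$-invariant subvariety $Z\subset W$.

\emph{Type II.} Here $Z=\bp^n$ and $D_0$ is the discriminant. Let $\Sigma$ be the locus where the branch divisor has singular intersection with the hyperplane $\{a=0\}$. If $f|_{a=0}$ is singular at $w$, then so is some $f+ag$, which gives (a). The general fibre of $\Sigma$ is the dual variety of $R$, which gives (b). A general singular branch divisor is not a cone, which gives (c).

\emph{Type I.} Since $H^0(L)$ is irreducible, $Z$ is not a linear subspace of $\bp(H^0(L)^\vee)$. In particular $\dim Z>0$. For $a=y-l$, the slices are the level sets of $Q\mapsto Q|_{y=l}\in H^0(L^2)$. Let $\Sigma$ be the closure of
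$$\{(Q,y-l)\mid Q|_{y=l}\in D_0\}.$$The points $((y-l)^2-f,\,y-l)$ with $f\in D_0$ give (a).

Regard $\bL$ as the cone over $W$ minus its vertex, and put $X_Q=\pi^{-1}(Z)\subset Y_Q$. Over the smooth locus of $Z$, the section $Q|_{y=l}$ has a singular zero on $Z$ exactly when the hyperplane $y=l$ has singular intersection with $X_Q$. For general $Q\in\cV$, the variety $X_Q$ is irreducible and is smooth over that locus. So $\Sigma_Q$ is its dual variety, which gives (b).

For general $Q\in D$, the map $X_Q\rightarrow Z$ is generically \'etale, and $\Sigma_Q$ contains the dual varieties of the components of $X_Q$. If (c) failed, these components would be cones with vertex $z$. Then $Z$ would be a cone with vertex its general point $w$, hence a linear space.
\end{proof}
\end{proposition}

\begin{proposition}\label{3_immersion}
Let $\cU$ be a connected algebraic space with a $G$-equivariant \'etale morphism to $\cV$. Assume that
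\begin{itemize}
\item[$(*)$] for distinct points $u,u'$ over the same point of $\cV$, the set of $a\in\PP$ such that $(u,a)$ and $(u',a)$ lie on different leaves contains a hypersurface.
\end{itemize}
Then $\cU\rightarrow\cV$ is an open immersion.

\begin{proof}
Let $\Xi\subset(\cU\times_{\cV}\cU)\times\PP$ be the closed set of triples such that $(u,a)$ and $(u',a)$ lie on different leaves. It is a union of leaves of $\cU\times_{\cV}\cU$.

\emph{Step 1: the morphism is birational.} Suppose not. Let $\bar\cV$ be the normalization of $\cV$ in the Galois closure of $\bc(\cU)$. Choose a Galois-stable dense open $\bar U\subset\bar\cV$, \'etale over $\cV$, on which the rational map $u\colon\bar\cV\dashrightarrow\cU$ is defined. Since $\cV$ is simply connected, the Galois group is generated by the inertia groups of prime divisors. So there are a prime divisor $\bar D$ and an element $\gamma$ fixing it pointwise with $u\gamma\neq u$. The image $D\subset\cV$ of $\bar D$ is a component of the branch locus, hence is $G$-invariant.

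By $(*)$, the preimage of $\Xi$ under $(u,u\gamma)$ has a component of codimension at most one in $\bar U\times\PP$ which dominates $\bar U$. Let $\Theta$ be its closure in $\bar\cV\times\PP$. Every fibre of $\Theta\rightarrow\bar\cV$ contains a hypersurface.

Let $\bar Q\in\bar D$ be general, with image $Q$, and let $a\notin\Lambda_Q$. The slice through $(Q,a)$ is transversal to $D$, so $\bar\cV\times\PP\rightarrow\cM$ is smooth at $(\bar Q,a)$. Choose an analytic neighbourhood on which its fibres are connected manifolds. They remain connected, or become empty, when intersected with $\bar U\times\PP$. Since $\gamma$ fixes $(\bar Q,a)$ and acts over $\cM$, every nearby point of $\bar U\times\PP$ lies on the same leaf as its image under $\gamma$. Therefore $(\bar Q,a)\notin\Theta$.

Hence $\Theta$ is a divisor and $\Theta_{\bar Q}=\Lambda_Q$ is a hyperplane. Let $\Sigma$ be given by Proposition \ref{3_characteristic}. The image of $\Theta$ in $\cV\times\PP$ is a prime divisor. It is a union of slices because $\Xi$ is a union of leaves, so it equals $\Sigma$ by (a). Every component of the preimage of $\Sigma$ in $\bar\cV\times\PP$ maps onto $\Sigma$, and by (b) there is only one. Thus $\Sigma_Q=\Theta_{\bar Q}=\Lambda_Q$, contradicting (c).

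\emph{Step 2: the morphism is injective.} By Step 1, the diagonal is open and dense in $\cU\times_{\cV}\cU$. Suppose that its complement has an irreducible component. Let $(u,u')$ be a general point of this component, lying over $Q$. The closure $D\subsetneq\cV$ of the image of the component is $G$-invariant.

If $Q+aE\not\subset D$, then the leaf through $(u,u',a)$ meets the diagonal, so $(u,u',a)\notin\Xi$. By $(*)$ it follows that $\Lambda_Q$ is a hyperplane and that $Q+aE\subset D$ for all $a\in\Lambda_Q$. Then (a) gives $\Sigma\subset D\times\PP$, contradicting (b).
\end{proof}
\end{proposition}

\section{The general criteria}

\subsection{Invariance under the involution}
Fix a two-term semiorthogonal decomposition of $\Db(Y)$. Let $\cU$ be the connected component containing it in the space of Theorem \ref{2_BOR}. The connected group $G$ acts on $\cU$.

One has $\Hoch_i(Y)=0$ for $i\geq n-1$. By Proposition \ref{2_monodromy}, each projection functor acts on $\Hoch_{n-2}$ as $0$ or $1$. So one of the two components, which we call $\cA_u$, satisfies
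\begin{equation}\label{4_Tate}
\Hoch_i(\cA_u)=0\qquad\text{for all }i\geq n-2\text{ and all }u\in\cU.
\end{equation}

Put $\cX=\cU\times\PP$. A point $\xi=(u,a)$ determines an anticanonical divisor $S$, possibly singular, and a functor $\fF_\xi\colon\cA_u\rightarrow\Perf(S)$ with right adjoint $\fR_\xi$.

\begin{definition}
Let $\xi=(u,a)$ and $\xi'=(u',a)$ have the same image in $\cM$. A \defi{transport} from $\xi$ to $\xi'$ is an equivalence $\varphi\colon\cA_u\rightarrow\cA_{u'}$ together with an isomorphism $\eta\colon\fF_{\xi'}\varphi\rightarrow\fF_\xi$. The same definition applies in families.
\end{definition}

\begin{proposition}\label{4_etale}
Transports are represented by an algebraic space $\cI$ which is \'etale over $\cX\times_{\cM}\cX$.

\begin{proof}
The functors $\varphi$ are the objects of a smooth and proper category over the base. They form a locally geometric stack, locally of finite presentation \cite{TV07}. By adjunction, $\eta$ is a morphism $\varphi\rightarrow\fR_{\xi'}\fF_\xi$. So the pairs $(\varphi,\eta)$ form the total space of a perfect complex on this stack, and invertibility of $\varphi$ and $\eta$ is an open condition.

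The deformations of a transport are controlled by the fibre of
$$\RHom(\varphi,\varphi)\rightarrow\RHom(\varphi,\fR_{\xi'}\fF_{\xi'}\varphi),$$
with automorphisms and higher automorphisms in degrees $\leq0$, deformations in degree $1$, and obstructions in degree $2$. By \eqref{2_HH} and \eqref{2_cotwist}, the cohomology of this fibre in degree $i$ is $\Hoch_{n-i}(\cA_{u'})$. It vanishes for $i\leq2$ by \eqref{4_Tate}. So the stack is formally \'etale over $\cX\times_{\cM}\cX$. The displayed map is also an isomorphism in degrees $\leq1$, so transports have contractible automorphism spaces.
\end{proof}
\end{proposition}

Composition makes $\cI$ a groupoid on $\cX$ with smooth source map. Let $\cI^\circ\subset\cI$ be the open subspace of transports which are connected to an identity within their source fibre. It is a subgroupoid, since composing with a transport identifies two source fibres. Its orbits are open in the leaves, so they are exactly the leaves.

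The stabilizer $\Pi_\xi$ of $\xi$ in $\cI^\circ$ is finite. Indeed, the source fibre of $\cI^\circ$ at $\xi$ is irreducible and \'etale over the leaf, and $\Pi_\xi$ acts freely on it over the leaf.

\begin{proposition}\label{4_points}
No category $\cA_u$ contains a skyscraper sheaf.

\begin{proof}
Containing a skyscraper sheaf is an open condition on $u$. So suppose that $\sO_p\in\cA=\cA_u$ for a very general $u$.

\emph{Type II.} By Proposition \ref{4_etale}, the identity deforms to equivalences $\cA_u\simeq\cA_{u'}$ along any leaf through $(u,a)$. A small deformation of a skyscraper sheaf is a skyscraper sheaf. So for $u'$ near $u$, these equivalences define injective morphisms from a dense open subset of $Y_u$ to $Y_{u'}$. A birational map between covers of type II is an isomorphism \cite{Isk80,Puk89}. Thus $aE$ is tangent to the $\mathrm{GL}_{n+1}$-orbit of the branch equation for every $a$. This is impossible, because these spaces span all forms of degree $2n$.

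\emph{Type I.} The category $\cC=\cA^\perp$ has proper support, and it is non-zero since $\Hoch_1(Y)\neq0$. A very general $S$ is a very general member of $|\omega_W^{-1}|$, hence a K3 surface of Picard rank one. For $q\in S$, the cohomology sheaves $H^k$ of $\fT_{\cC}(\sO_q)$ are torsion and satisfy $\sum\dim\Ext^1(H^k,H^k)\leq2$ by \cite[Lemma 2.9]{BM01}. A sheaf with one-dimensional support has $\dim\Ext^1\geq c_1^2+2>2$. So Proposition \ref{3_support} gives $\fT_{\cC}\simeq(-)\otimes\sO_S(C)$ with $C$ ample.

By Proposition \ref{2_twist}, $\fT_{\cA}$ acts on $\Num(S)$ as multiplication by $\omega_Y|_S(-C)$. Hence $1-\fT_{\cC}=\fF_{\cC}\fR_{\cC}$ and $1-\fT_{\cA}=\fF_{\cA}\fR_{\cA}$ both have rank two. As $\fF_{\cA}$ kills $[\sO_p]$, we get $\rank\Num(\cC)\geq2$ and $\rank\Num(\cA)\geq3$. But $\Num(Y)$ has rank four.
\end{proof}
\end{proposition}

\begin{proposition}\label{4_unique}
For every $u\in\cU$ and general $a\in\PP$, the group $\Pi=\Pi_{(u,a)}$ is trivial.

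\begin{proof}
Write $\cA,\fF,\fR,\fT$ for the data at $(u,a)$. By Proposition \ref{4_points}, $\cA^\perp$ has full support, so its restriction generates the perfect complexes on the affine variety $Y\setminus S$. Hence $\cA^\perp$ and $i_*\Db(S)$ generate $\Db(Y)$ as a thick subcategory. Therefore the image of $\fR$ generates $\cA$.

The space of self-transports is discrete, so $\Pi$ acts coherently on $\cA$, and $\fF$ is equivariant for the trivial action on $\Db(S)$. Its adjoint $\fR$ then lifts to the equivariant category $\cA^\Pi$. The group $\Pi$ acts on the triangle
$$\fF\fR\rightarrow\Id\xrightarrow{\ s\ }\fT,$$
trivially on the middle term. It acts on the simple kernel $\fT$ by a character, which is trivial by Proposition \ref{3_nonsplit}. Since $\Pi$ is finite, it acts trivially on $\fF\fR$. Hence it acts trivially on all the spaces $\Ext^\bullet(\fR c,\fR c')=\Ext^\bullet(\fF\fR c,c')$.

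Let $\cA_1\subset\cA^\Pi$ be the thick subcategory generated by the image of $\fR$. We have shown that the forgetful functor $\cA_1\rightarrow\cA$ is an equivalence and that $\Pi$ acts trivially on $\fF|_{\cA_1}$. The equivariant structures thus identify every element of $\Pi$ with the identity transport.
\end{proof}
\end{proposition}

\begin{proposition}\label{4_pencil}
The space $\cU$ satisfies condition $(*)$ of Proposition \ref{3_immersion}.

\begin{proof}
Let $u,u'$ correspond to subcategories $\cA,\cA'$ on the same $Y$. Suppose that $(u,a)$ and $(u',a)$ lie on one leaf for all $a$ outside a closed subset of codimension at least two. Choose a general line $\bp^1\subset\PP$ avoiding this subset. The restriction of $\cI^\circ$ to the line is \'etale and surjective. It is birational by Proposition \ref{4_unique}, so it has a section.

Let $\cS\subset Y\times\bp^1$ be the total space of the pencil, with projection $\beta\colon\cS\rightarrow Y$ and base locus $C\subset Y$. The section is a family of equivalences $\varphi\colon\cA\rightarrow\cA'$ over $\bp^1$, with functorial isomorphisms
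\begin{equation}\label{4_iso}
\varphi(x)|_{\cS}\simeq\beta^*x\qquad(x\in\cA).
\end{equation}

We claim that $\varphi(x)$ is constant along $\bp^1$. The relative endomorphism complex of $\varphi$ is $\Hoch^\bullet(\cA)\otimes\sO_{\bp^1}$. So its Atiyah class in the direction of $\bp^1$ lies in
$$\Ext^1(\varphi,\varphi\otimes\Omega_{\bp^1})=\Hoch^0(\cA)\otimes H^1(\Omega_{\bp^1}).$$
Write it as $e\otimes c_1(\sO(1))$. By \eqref{4_iso}, the restriction of $\varphi$ to $C\times\bp^1$ is constant. So $e$ acts as zero on the functor $x\mapsto x|_C$.

Each primitive idempotent of the finite-dimensional commutative algebra $\Hoch^0(\cA)$ defines a non-zero admissible subcategory. Its support meets $C$ by Proposition \ref{3_support}(2), so the idempotent does not act as zero on this functor. It follows that $e$ is nilpotent.

By Proposition \ref{3_Atiyah}, for all $x\in\cA$ and $x''\in\cA'$ the relative complex $\RHom(x'',\varphi(x))$ on $\bp^1$ is a sum of shifts of $\sO$. Hence the pushforward of $\varphi(x)\otimes\sO_{\bp^1}(-1)$ to $Y$, which lies in $\cA'$, is zero. This means that $\varphi(x)=x'\boxtimes\sO$ with $x'\in\cA'$, as claimed.

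Since $\beta_*\sO_{\cS}=\sO_Y$, the isomorphism \eqref{4_iso} gives $x\simeq x'$. So $\cA\subset\cA'$, and $u=u'$ by symmetry.
\end{proof}
\end{proposition}

\begin{theorem}\label{4_invariant}
Every two-term semiorthogonal decomposition of $\Db(Y)$ extends to a $G$-invariant decomposition of the family over an open subset of $\cV^\circ$. In particular, every admissible subcategory of $\Db(Y)$ is preserved by $\iota$.

\begin{proof}
By Propositions \ref{3_immersion} and \ref{4_pencil}, the equivariant map $\cU\rightarrow\cV$ is an open immersion. So $-1\in G$ fixes every point of $\cU$ over an equation $y^2-f$.
\end{proof}
\end{theorem}

\subsection{Descent to the base}\label{SS_descent}
We identify $R$ with the ramification divisor. For $x\in\Db(Y)$, there is a natural map
$$\sigma_x\colon x\rightarrow x|_R=\iota^*x|_R\rightarrow\iota^*x\otimes\pi^*L^{-1}[1].$$
Write $\sigma_{\cA}$ for its value on the kernel $K_{\cA}$.

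Let $\cY=[Y/\mu_2]$, with projection $\rho\colon\cY\rightarrow W$ and divisor $\cR=[R/\mu_2]$. There is a decomposition $\Db(\cY)=\langle\Db(R),\rho^*\Db(W)\rangle$, see \cite{KP17}. An object belongs to $\rho^*\Db(W)$ if and only if $\mu_2$ acts trivially on its restriction to $R$. For $x\in\Db(\cY)$, let $e_+$ be the projector onto the invariant part of $x|_{\cR}$, and put
$$\bar\sigma_x\colon x\rightarrow x|_{\cR}\xrightarrow{\ e_+\ }x|_{\cR}\rightarrow x(-\cR)[1].$$

By Theorem \ref{4_invariant} and \cite{Ela12}, a decomposition $\langle\cA,\cB\rangle$ of $\Db(Y)$ induces a decomposition $\langle\cA^{\mu_2},\cB^{\mu_2}\rangle$ of $\Db(\cY)$, also in families. On an induced object $x\oplus\iota^*x$, the map $\bar\sigma$ has zero diagonal entries and off-diagonal entries $\pm\frac12\sigma$. Every equivariant object is naturally a summand of an induced one. So for any section $g$ of a line bundle on $W$,
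\begin{equation}\label{4_compare}
g\,\sigma_{\cA}=0\iff g\,\bar\sigma=0\text{ as a morphism of functors on }\cA^{\mu_2}.
\end{equation}

\begin{proposition}\label{4_forms}
One of the two components of any two-term decomposition of $\Db(Y)$, say $\cA$, satisfies $g\,\sigma_{\cA}=0$ for all $g\in H^0(W,\omega_W\otimes L^2)$.

\begin{proof}
Since $\Hoch_{n-1}(W)=0$, the inclusion of $\Db(R)$ in $\Db(\cY)$ and the projection onto it induce inverse isomorphisms on $\Hoch_{n-1}$. Composing them with the projection onto $\cA^{\mu_2}$ gives an endofunctor of $\Db(R)$, which extends to a family by Theorem \ref{4_invariant}. By Proposition \ref{2_monodromy}, the projection onto $\cA^{\mu_2}$ acts on $\Hoch_{n-1}(\cY)$ as $0$ or $1$. Exchanging the names of the components if necessary, we get $\Hoch_{n-1}(\cA^{\mu_2})=0$.

Now $\omega_{\cY}=\rho^*(\omega_W\otimes L^2)(-\cR)$. By \eqref{2_HH}, the restriction of $g\bar\sigma$ to $\cA^{\mu_2}$ is an element of this group. We conclude by \eqref{4_compare}.
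\end{proof}
\end{proposition}

\begin{proposition}\label{4_descent}
If $\sigma_{\cA}=0$, then $\pi^*$ identifies $\cA$ with an admissible subcategory $\cA_0\subset\Db(W)$ satisfying $\RHom(\cA_0,\cA_0\otimes L^{-1})=0$.

\begin{proof}
By \eqref{4_compare}, the projector $e_+$ lifts to an element of the finite-dimensional algebra $\Hoch^0(\cA^{\mu_2})$. Split $\cA^{\mu_2}$ into orthogonal blocks by the primitive idempotents of this algebra. On each block the lift is nilpotent or invertible, so $e_+$ is $0$ or $1$. No block restricts to zero on the ample divisor $R$, since it would have finite support.

Thus $\cA^{\mu_2}=\cA_+\oplus\cA_-$, where $\mu_2$ acts on restrictions to $R$ by the indicated sign. Tensoring with the sign character exchanges the two summands. Write $\cA_+=\rho^*\cA_0$. The anti-invariant part of $\pi_*\sO_Y$ is $L^{-1}$, so the orthogonality of $\cA_+$ and $\cA_-$ is the stated vanishing. It makes $\pi^*$ fully faithful on $\cA_0$. The image is thick and contains $x\oplus\iota^*x$ for every $x\in\cA$, so it equals $\cA$.
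\end{proof}
\end{proposition}

\section{The applications}

\subsection{Double spaces of index one}
Let $Y=\{y^2=f\}$ have type II. Proposition \ref{4_forms} only says that $\sigma_{\cA}$ is killed by the forms of degree $n-1$. We remove them by differentiation.

\begin{proposition}\label{5_derivative}
If $g\,\sigma_{\cA}=0$ for all forms $g$ of degree $n-1$, then $\sigma_{\cA}=0$.

\begin{proof}
Put $K=K_{\cA}$ and $N=\pi_*K$. Consider the graded algebra
$$\Gamma=\bigoplus_{k\in\mathbb{Z}}\Gamma_k,\qquad\Gamma_k=\Hom(N,N(k))=\Hom(\pi^*N,K(k)).$$
It contains $y\in\Gamma_n$, and polynomials act centrally. Multiplication by $y_1+y_2$ on $Y\times_WY$ gives a triangle
\begin{equation}\label{5_triangle}
K(-n)\rightarrow\pi^*N\rightarrow\iota^*K
\end{equation}
with connecting map $\pm\iota^*\sigma_{\cA}$. Composition with its first arrow defines
$$\tau\colon\Gamma_k\rightarrow\Hom(K,K(k+n)),\qquad\pi_*\tau(\psi)=y\psi+\psi y.$$
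By hypothesis, each monomial $g$ of degree $n-1$ equals $\tau(\phi_g)$ for some $\phi_g\in\Gamma_{-1}$.

Fix a coordinate vector field $\partial$ on $\bc^{n+1}$, and set $\partial y=0$. Write $\partial f=\sum b_gg$ with $\deg b_g=n$, and put $\phi=\sum b_g\phi_g$. Then $\tau(\phi)=\partial f$. We claim that $\partial$ extends from the polynomials on $\bc^{n+1}$ to a derivation $d$ of $\Gamma$ with $dy=\pm\phi$.

Pulling back graded modules by the translation $\id+\epsilon\partial$, where $\epsilon^2=0$, defines exact functors $\fJ$ on $\bp^n$ and on $\bL$. They fit into triangles $x(-1)\rightarrow\fJ x\rightarrow x$ and commute with twists and with pushforward along $\bL\rightarrow\bp^n$. For a polynomial $h$ one has $\fJ(h)=h+\epsilon\,\partial h$.

Let $\kappa\colon Y\rightarrow\bL$ be the inclusion. There is an exact sequence
$$\Ext^1(K,K(-1))\rightarrow\Ext^1(\kappa_*K,\kappa_*K(-1))\xrightarrow{\ \lambda\ }\Hom(K,K(2n-1)).$$
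Its first term is $\Hoch_{n-1}(\cA)\subset\Hoch_{n-1}(Y)=0$, so $\lambda$ is injective. The class $\alpha$ of $\fJ\kappa_*K$ maps to the normal component of $\partial$, that is, $\lambda(\alpha)=\pm\partial f$.

On the other hand, $\kappa_*K$ is the cone of $y\otimes1-1\otimes y\colon N_{\bL}(-n)\rightarrow N_{\bL}$, where $N_{\bL}$ is the pullback of $N$. This gives a connecting map $\delta\colon\Gamma_{n-1}\rightarrow\Ext^1(\kappa_*K,\kappa_*K(-1))$. The factorization $y_1^2-y_2^2=(y_1-y_2)(y_1+y_2)$ shows that $\lambda\delta=\pm\tau$. Hence $\alpha=\pm\delta(\phi)$.

Pushing forward to $\bp^n$, we obtain a splitting $\fJ N\simeq N(-1)\oplus N$ in which
$$\fJ(y)=\begin{pmatrix}y&\pm\phi\\0&y\end{pmatrix}.$$
In this splitting, $\fJ(\psi)=\left(\begin{smallmatrix}\psi&d\psi\\0&\psi\end{smallmatrix}\right)$ for every $\psi\in\Gamma$. This defines the required derivation.

Let $\mathfrak{a}$ be the homogeneous ideal of polynomials $h$ which can be written as $y\psi+\psi y$ in $\Gamma$. It contains all forms of degree at least $n-1$. For such $h$ and $\psi$, applying $d$ gives
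$$\partial h=y\,d\psi+d\psi\,y\pm\sum b_gc_g,\qquad c_g=\phi_g\psi+\psi\phi_g.$$
The element $c_g$ commutes with $y$, because $g$ and $h$ are central. Since $b_g\in\mathfrak{a}$, we can write $b_g=y\psi_g+\psi_gy$, and then $b_gc_g=y(\psi_gc_g)+(\psi_gc_g)y$. So $\partial h\in\mathfrak{a}$.

Thus $\mathfrak{a}$ is stable under all partial derivatives, and $1=y\psi+\psi y$ for some $\psi\in\Gamma_{-n}$. Then $\tau(\psi)$ is an isomorphism and \eqref{5_triangle} splits.
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{1_II}]
By Propositions \ref{4_forms}, \ref{5_derivative} and \ref{4_descent}, any two-term decomposition has a component $\pi^*\cA_0$ with $\RHom(\cA_0,\cA_0(-n))=0$. Serre duality on $\bp^n$ gives $\RHom(\cA_0,\cA_0(-1))=0$.

Let $x\in\cA_0$ be indecomposable. The Euler sequence shows that $\at(x)=e\otimes c_1(\sO(1))$ for an endomorphism $e$, and $e-k$ is nilpotent for some $k\in\bc$. By Proposition \ref{3_Atiyah}, $k$ is an integer and $x(-k)$ restricts to a sum of shifts of $\sO$ on every line. The cohomology sheaves of $x(-k)$ are therefore locally free and trivial on all lines, hence trivial \cite[Theorem I.3.2.1]{OSS80}. So $x$ is a shift of $\sO(k)$.

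The vanishing above allows at most one value of $k$. It remains to note that $\sO_Y(k)$ is exceptional and that ${}^\perp\langle\sO_Y(k)\rangle=\langle\sO_Y(k+1)\rangle^\perp$.
\end{proof}

\subsection{The threefolds}
In type I, the descended category will embed in a del Pezzo surface. The next statement follows the method of \cite{Pir23}.

\begin{proposition}\label{5_dP}
Let $D$ be a del Pezzo surface of degree at least three and let $\cC\subset\Db(D)$ be admissible. If the projections $P_p=jj^!\sO_p$ onto $\cC$ satisfy $\chi(P_p,P_p)>0$, then $\cC$ contains an exceptional bundle.

\begin{proof}
Adjunction gives $\RHom(P_p,P_q)=\RHom(P_p,\sO_q)$, so $P_p$ has positive rank. For a smooth anticanonical curve $C$ through $p$, Proposition \ref{2_twist} gives a triangle
$$P_p|_C\rightarrow\sO_p\rightarrow V[k]$$
with $V$ a simple sheaf. The rank forces $V$ to be a vector bundle and $k$ to be odd. If the second map is non-zero, then $k=1$ and $P_p|_C$ is a vector bundle, so $\Ext^1(P_p,P_p)=0$. Otherwise $P_p|_C=\sO_p\oplus V[k-1]$ and $\Ext^1(P_p,P_p)=\bc$. In particular, the case that occurs does not depend on $C$.

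Suppose that the second case occurs for general $p$. The Kodaira--Spencer map of the family $P_q$ then kills a non-zero rational vector field. Along the integral curve through $p$, the dimension of $\Ext^1(P_p,P_q)$ is constant. So the closed set $\{q\mid\Ext^1(P_p,\sO_q)\neq0\}$ contains a curve through $p$. This curve is not a line, as $p$ is general. A general $C$ through $p$ meets it in another point, contradicting the description of $P_p|_C$.

So the first case occurs for general $p$. The curves $C$ through $p$ cover $D$, hence $P_p$ is a vector bundle. Now apply Theorem \ref{2_dP}(2).
\end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{1_I}]
Here $\omega_W\otimes L^2$ is trivial. By Propositions \ref{4_forms} and \ref{4_descent}, one component is $\cA=\pi^*\cA_0$ with $\RHom(\cA_0,\cA_0\otimes L^{-1})=0$. Since $\Num(W)$ has rank four, $\Num(\cA)$ has rank at most two. The restriction of $\cA_0$ to any smooth $D\in|L|$ is fully faithful, and $D$ is a quadric or a quintic del Pezzo surface. So we may regard $\cA$ as an admissible subcategory of $\Db(D)$. If $\Num(\cA)=0$, then $\cA=0$ by Theorem \ref{2_dP}(1).

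We claim that the Euler form of $\cA$ has positive determinant. This is clear if the form is alternating. Otherwise $\Num(\cA)_{\mathbb{R}}$ has a semiorthogonal basis $\{v_i\}$. On a smooth anticanonical K3 surface $S\subset Y$, the twist $\fT_{\cA}$ acts on $\Num(S)_{\mathbb{R}}$ as the product of the reflections in the vectors $\fF_{\cA}v_i$. Their Mukai squares are $-2\chi(v_i,v_i)$. An autoequivalence preserves the orientation of positive planes \cite{HMS09}, so an even number of the $\chi(v_i,v_i)$ are negative. This proves the claim.

Let $H$ be the restriction to $D$ of the ample generator of $\operatorname{Pic}(W)$. Classes in $\Num(\cA)$ have $c_1\in\mathbb{Z}H$. Any class $v$ of rank zero on $D$ satisfies $\chi(v,v)=-c_1(v)^2$.

Suppose that $\Num(\cA)=\mathbb{Z}v$. Then $\chi(v,v)=1$, so $v$ has rank $r\neq0$ and $\chi(P_p,P_p)=r^2$. By Proposition \ref{5_dP}, $\cA$ contains an exceptional object. It generates $\cA$ by Theorem \ref{2_dP}(1).

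Suppose that $\Num(\cA)$ has rank two, and let $\cA^\perp$ be its orthogonal in $\Db(D)$. Consider the rational classes with rank zero, $c_1\cdot H=0$ and $\mathrm{ch}_2=0$. They form a hyperplane $N_0\subset\Num(\cA^\perp)_{\mathbb{Q}}$ of dimension one or four. It is positive definite and lies in the kernel of the skew-symmetric part of $\chi$. Hence $\chi$ is symmetric on $\Num(\cA^\perp)$, and it is positive definite by the claim. A non-zero vector orthogonal to $N_0$ has $c_1\in\mathbb{Q}H$ and positive square, so it has non-zero rank. Thus $N_0$ is exactly the subspace of classes of rank zero.

Let $\cC\subset\cA^\perp$ be a non-zero admissible subcategory. The lattice $\Num(\cC)$ is non-zero, unimodular and positive definite. It is not contained in $N_0$, since it would then be even of rank at most four. So the projection of $[\sO_p]$ to $\Num(\cC)$ is non-zero, and Proposition \ref{5_dP} applies to $\cC$. By induction, $\cA^\perp$ is generated by an exceptional collection. By Theorem \ref{2_dP}(4), so is $\cA$.

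Finally, an exceptional object of $\cA_0$ restricts to an exceptional object of non-zero rank on every smooth $D\in|L|$. These surfaces cover $W$. By Theorem \ref{2_dP}(3), the object is a shifted vector bundle.
\end{proof}

\subsection{The conclusion}
\begin{proof}[Proof of Corollary \ref{1_cor}]
The group $\Num(Y)$ has rank at least four. So the orthogonal of an admissible subcategory of numerical rank at most one cannot be generated by two exceptional objects or fewer. Assertions (1) and (2) now follow from Theorems \ref{1_I} and \ref{1_II}, and so does (3) in type II.

In type I, let $\Db(Y)=\langle\cC_1,\cC_2,E_1,E_2\rangle$ with $E_1,E_2$ exceptional. One has $\Hoch_1(Y)\neq0$. By Theorem \ref{1_I}, an admissible subcategory either carries all of $\Hoch_1(Y)$, or carries none of it and has numerical rank at most two. Hence $\Hoch_1(\cC_i)=0$ for some $i$, and after a mutation we may take $i=2$. Then $\langle\cC_2,E_1,E_2\rangle$ has numerical rank at most two, so $\cC_2=0$ by (1).
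\end{proof}

\begin{remark}
Theorem \ref{4_invariant} does not hold for all Fano double covers. A general double cover of a cubic threefold branched over an anticanonical divisor lies on a smooth four-dimensional quadric. The two spinor bundles restrict to distinct exceptional bundles, which are exchanged by $\iota$. Here Proposition \ref{3_characteristic} does not apply, since the cubic is not cut out by quadrics.
\end{remark}

\begin{remark}
The descent step needs an involution. Our results therefore do not cover ordinary Gushel--Mukai threefolds or cubic threefolds, and they answer \cite[Problem 21]{E26} only for quartic double solids, special Gushel--Mukai threefolds and sextic double solids.
\end{remark}

\end{document}
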